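\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[all]{xy}

\title{Hopf Maps and Topological Modular Forms of Level $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\sm}{\wedge}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\bo}{\mathrm{bo}}
\newcommand{\bsp}{\mathrm{bsp}}
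\newcommand{\Ab}{\bar{A}}

\begin{document}

\begin{abstract}
We give a short proof of Mahowald and Rezk's calculation of the ring
$\pi_*\TMF(\Gamma_0(3))$.  The differentials are read off from the
Weierstrass equation and the cell structures of $\CP^2$ and $\HP^2$.
We make no use of the homotopy of $\TMF$, the string orientation, or
Real bordism.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new proof of the description of
$\pi_*\TMF(\Gamma_0(3))$ found by Mahowald and Rezk
\cite[Prop.~4.1]{MR}.  The spectrum in question is the homotopy fixed
point spectrum of an involution $\sigma$ of $\TMF(\Gamma_1(3))$, whose
homotopy ring is $\Z[\tfrac13,a_1,a_3,\Delta^{-1}]$.  The problem is to
find the differentials in the resulting spectral sequence, the
products, and the images of $\eta$, $\nu$ and $\bar\kappa$.  The answer
is stated in \eqref{thm:main}.

The proof rests on one formula.  If $z$ is the usual complex
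orientation and $p=z\cdot\sigma z$, then the equation of the universal
curve can be written
$$\sigma z-z=a_1\,p+a_3\,p^2.$$
Let $\zeta$ be the Euler class of the sign representation.  The first
coefficient in the formula shows that $\zeta a_1$ detects $\eta$, and
the second shows that $\zeta^3a_3$ detects $\nu$.  The projections
$S^5\ra\CP^2$ and $S^{11}\ra\HP^2$ then give
$$d_3(\zeta^2)=\eta\,\zeta^4\qquad\text{and}\qquad
d_7(\zeta^4)=\nu\,\zeta^8,$$
and the Leibniz rule determines everything else.  The only deep result
used in computing the ring is the theorem of Goerss, Hopkins and Miller
by which the spectrum is defined.  To recognize one of its elements as
$\bar\kappa$ we also need a few classical facts about the first twenty
stable stems, which are listed in \S\ref{sec:kappa}.

The earlier proofs import much more.  Mahowald and Rezk locate $\nu$
and $\bar\kappa$ by a transfer argument, which needs the orders of
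these elements in $\pi_*\TMF$.  They obtain $d_7$ from the relation
$\bar\kappa^6=0$ in that ring, and they use the string orientation to
see that $a_1a_3$ survives.  Hill and Meier \cite{HM} give a more
economical $RO(\Z/2)$-graded calculation for a connective model.  It
uses the Hill--Lawson spectra attached to compactified modular curves,
and it still locates $\nu$ by comparison with level $1$.  For
Lubin--Tate spectra there is a third route: Hahn and Shi \cite{HaS}
construct a Real orientation, and then transport the differentials
found for Real bordism by Hu and Kriz \cite{HK}, together with the
detection theorem of Li, Shi, Wang and Xu \cite{LSWX}.

Several of our ingredients are borrowed.  The notation and the form of
the $E_2$-term are those of \cite{MR}.  The idea of letting $\eta$ and
$\nu$ supply the permanent cycles is taken from \cite{HM}.  Heard and
Stojanoska \cite{HeS} derive the $d_3$ for $KU$ from an attaching map
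in a stunted projective space, and a link between such attaching maps
and the differentials for $ER(n)$ is pointed out in \cite{LSWX}.  The
product and the sum of an orientation and its conjugate figure in
Lorman's calculation of $ER(n)^*\CP^\infty$ \cite{Lor}, where the
differentials for a point are the input.  What we add is the direct
derivation of the class of $\nu$ and of $d_7$ in \S\ref{sec:hopf}, and
of the class of $\bar\kappa$ in \S\ref{sec:kappa}.

\section{Elliptic curves with a point of order $3$}

In this section we set up the spectral sequence and prove the formula
of the introduction.  Let $\M$ be the moduli stack of smooth elliptic
curves.  We use the theorem of Goerss, Hopkins and Miller in the
following form \cite[Ch.~12]{DFHH}.

\begin{thm}
The \'etale site of $\M$ carries a sheaf of $E_\infty$-rings whose
value on an affine $\Spec B\ra\M$ is even and weakly periodic, has
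$\pi_0=B$, and has formal group naturally isomorphic to the completion
of the corresponding elliptic curve.
\end{thm}

Over $\Z[\tfrac13]$, let $\M(\Gamma_1(3))$ classify curves $C$ with a
point $P$ of exact order $3$.  The group $G=\Z/2$ acts by
$\sigma(C,P)=(C,-P)$, with quotient $\M(\Gamma_0(3))$.  Both stacks are
\'etale over $\M$, and taking sections gives $E_\infty$-rings
$$T=\TMF(\Gamma_1(3)),\qquad R=\TMF(\Gamma_0(3))=T^{hG}.$$

We recall the classical normal form.  Suppose that $(C,P)$ is equipped
with a nowhere vanishing invariant differential $\omega$.  Locally on
the base there are Weierstrass coordinates $X,Y$ adapted to $\omega$,
unique up to $X\mapsto X+r$, $Y\mapsto Y+sX+t$ \cite[\S2.2]{KM}.  By
Abel's theorem there is exactly one choice for which $X(P)=0$ and $Y$
has divisor $3(P)-3(O)$.  Then $X^3$ vanishes on the subscheme $Y=0$,
so the equation of $C$ is
$$Y^2+a_1XY+a_3Y=X^3,\qquad\text{with}\qquad
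\Delta=a_3^3(a_1^3-27a_3).$$
Conversely, $(0,0)$ has order $3$ on any smooth curve of this form.
Thus $\M(\Gamma_1(3))$ is the quotient by $\mathbb{G}_m$ of the
spectrum of
$$A=\Z[\tfrac13,a_1,a_3,\Delta^{-1}],$$
where $a_i$ has weight $i$.  Such a stack has no higher quasi-coherent
cohomology.  Hence $T$ is even, $\pi_{2w}T$ is the weight $w$ part
$A_w$ of $A$, and the formal coordinate $z=-X/Y$ is a complex
orientation of $T$.

\begin{prop}
The involution $\sigma$ acts on $A_w$ by $(-1)^w$.  In
$T^*\CP^\infty=A[[z]]$ we have $\sigma z=-[-1](z)$, and the class
$p=z\cdot\sigma z$ satisfies
\begin{equation}\label{eq:key}
\sigma z-z=a_1\,p+a_3\,p^2.
\end{equation}
\end{prop}
\begin{proof}
The normalized coordinates of $(C,-P,\omega)$ are $X$ and
$Y'=-[-1]^*Y=Y+a_1X+a_3$.  The equation of the curve reads $YY'=X^3$,
that is, $Y'^2-a_1XY'-a_3Y'=X^3$.  So $\sigma a_i=-a_i$ and
$\sigma z=-X/Y'$.  It follows that $p=1/X$, and that
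$\sigma z-z=X(Y'-Y)/X^3=a_1/X+a_3/X^2$.
\end{proof}

The space $\CP^5$ is the bundle of complex lines in the tautological
bundle over $\HP^2$, and that bundle pulls back to $L\oplus\bar L$.
Since $p=-c_2(L\oplus\bar L)$, we get an equivariant inclusion
\begin{equation}\label{eq:twistor}
T^*\HP^2=A[p]/(p^3)\ \subset\ T^*\CP^5=T^*\HP^2\{1,z\}.
\end{equation}

Write $S_a^s$ for the $s$-sphere with the antipodal action.  All other
spaces have trivial action unless we say otherwise, and equivariant
maps to $T$ are understood in the Borel sense.  For a finite pointed
complex $W$, the filtration of $S_a^\infty$ by the $S_a^s$ gives the
homotopy fixed point spectral sequence
$$E_1^{s,t}(W)=\tilde T^{-t}W,\qquad
E_2^{s,t}(W)=H^s(G,\tilde T^{-t}W)\Longrightarrow \tilde R^{s-t}W.$$
It is a module over the spectral sequence of rings $E_r=E_r(S^0)$.  An
equivariant class on $(S_a^j/S_a^{s-1})\sm W$ has a \textbf{leading
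term} in $E_1^{s,*}(W)$, namely its restriction to one of the two
$s$-cells.  An element $c$ with $\sigma c=(-1)^sc$ defines a class
$\zeta^sc\in E_2^{s,*}(W)$; for $s>0$ this class vanishes exactly when
$c$ is in the image of $\sigma+(-1)^s$.

Put $\Ab=A/2$.  This is an integral domain, and
$\Ab/a_1=\F_2[a_3^{\pm1}]$.  The ring $E_2$ is the subring of
$A[\zeta]/(2\zeta)$ spanned by the elements
$$\zeta^sf\in E_2^{s,2w},\qquad f\in A_w,\quad w\equiv s\pmod 2.$$
Differentials of even length vanish whenever $W$ has only even cells.
Following \cite{MR} we set
$$h_1=\zeta a_1,\qquad h_2=\zeta^3a_3,\qquad x=\zeta a_3^3.$$

\section{Projective planes and the Hopf maps}
\label{sec:hopf}

In this section we locate $\eta$ and $\nu$ and produce the two basic
differentials.  Let $(n,W,\alpha,c)$ be either of
$$(2,\CP^2,\eta,z)\qquad\text{or}\qquad(4,\HP^2,\nu,p).$$
Thus $W=S^n\cup_\alpha e^{2n}$.  With suitable orientations, $c$
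restricts to $1$ on the bottom cell and $c^2$ is the class of the top
cell.

\begin{prop}\label{prop:planes}
The image of $\alpha$ in $\pi_{n-1}R$ has filtration at least $n-1$,
and it is represented on the line $s=n-1$ by a permanent cycle $h$ such
that
$$d_{n-1}(c)=\pm h\,c^2\ \text{ in }E_{n-1}(W),\qquad
d_{2n-1}(\zeta^n)=h\,\zeta^{2n}\ \text{ in }E_{2n-1}.$$
\end{prop}
\begin{proof}
Let $R'$ be the ring spectrum of equivariant maps $(S_a^{n-2})_+\ra T$,
and let $F$ be the fiber of $R\ra R'$.  The class $c$ lifts to a map
$W\ra\Sigma^nR'$.  This is vacuous for $n=2$, and for $n=4$ it holds
because $p$ is invariant and $d_2=0$.  On the bottom cell the lift is
$1$ plus a nilpotent element of $\pi_0R'$, so after rescaling we may
assume that it is $1$.  We can then fill in a map of cofiber sequences
$$\xymatrix{
S^n\ar[r]\ar[d]_1 & W\ar[r]\ar[d]
& S^{2n}\ar[r]^-{\pm\alpha}\ar@{-->}[d] & S^{n+1}\ar[d]^1\\
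\Sigma^nR\ar[r] & \Sigma^nR'\ar[r] & \Sigma^{n+1}F\ar[r]
& \Sigma^{n+1}R.
}$$
The dotted arrow lifts $\pm\alpha$ to filtration $n-1$; let $\pm h$ be
its leading term.  The middle square is the first formula.

For the second, regard $S_a^{3n-1}$ as the unit sphere in
$\mathbb{C}^3$ or $\mathbb{H}^3$.  The projection $S_a^{3n-1}\ra W$ is
invariant under the antipodal map.  It sends $S_a^{n-1}$ to the base
point and $S_a^{2n-1}$ to $S^n$, so it induces an equivariant map of
cofiber sequences
$$\xymatrix{
S_a^{2n-1}/S_a^{n-1}\ar[r]\ar[d]_{q_1}
& S_a^{3n-1}/S_a^{n-1}\ar[r]\ar[d]
& S_a^{3n-1}/S_a^{2n-1}\ar[d]^{q_2}\\
S^n\ar[r] & W\ar[r] & S^{2n}.
}$$
For $j=1,2$, an open hemisphere of $S_a^{jn}$ maps homeomorphically to
the open $jn$-cell of $W$.  So $q_j$, followed by the unit of $T$, is
an equivariant class with leading term $\zeta^{jn}$.  The diagram shows
that the coboundary of $q_1$ is $\pm\alpha\cdot q_2$.  This product has
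filtration $(n-1)+2n$, where it is represented by $h\zeta^{2n}$.  Hence
$\zeta^n$ survives to $E_{2n-1}$ and has the stated differential.
\end{proof}

To evaluate $h$ when $\alpha=\nu$ we need one permanent cycle on
$\CP^5$.  It is provided by the usual norm construction.

\begin{lemma}\label{lem:norm}
Let $W$ be a finite pointed complex and $y\in\tilde T^{-m}W$, with
$m>0$ even.  Then $\zeta^m(y\cdot\sigma y)$ is a permanent cycle.
\end{lemma}
\begin{proof}
The smash product is the coproduct of $E_\infty$-rings.  So $T\sm T$,
with $G$ exchanging the factors, is the free $E_\infty$-ring with
$G$-action on the $E_\infty$-ring $T$, and the counit
$\mu\circ(1\sm\sigma)\colon T\sm T\ra T$ is equivariant.  Precomposing
with $y\sm y$ and the diagonal of $W$ gives an equivariant map
$$S^V\sm S^m\sm W=S^m\sm S^m\sm W\ra T,$$
where $V$ is $\mathbb{R}^m$ with the sign action.  Pull this back along
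the equivariant map $S_a^\infty/S_a^{m-1}\ra S^V$ which sends a unit
vector $(v,v')\in\mathbb{R}^m\times\mathbb{R}^\infty$ to $v/|v'|$.  An
open $m$-cell maps homeomorphically to $V$.  We therefore obtain a
class defined on all of $(S_a^\infty/S_a^{m-1})\sm W$ with leading term
$\pm y\cdot\sigma y$.
\end{proof}

\begin{prop}\label{prop:detect}
The element $\eta$ is represented by $h_1$, and
$d_3(\zeta^2)=\zeta^5a_1$.  The element $\nu$ is represented by a class
$h=\zeta^3b$, where $b\in\Ab_3$ is congruent to $a_3$ modulo $a_1$.
\end{prop}
\begin{proof}
On $\CP^2$, formula \eqref{eq:key} says that $d_1(z)=a_1z^2$.  So the
first sentence follows from \eqref{prop:planes}.

Let $h=\zeta^3b$ be the representative of $\nu$ given by
\eqref{prop:planes}, so that $d_3(p)=\zeta^3b\,p^2$.  The square
$(\zeta^4a_3^2)^2$ is a $d_3$-cycle, and therefore
$$d_3(\zeta^{10}a_3^4\,p)=\zeta^8a_3^4\,d_3(\zeta^2p)
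=\zeta^{13}a_3^4\,(a_1p+b\,p^2)\qquad\text{in }E_3(\HP^2).$$
This must vanish on $\CP^5$, by \eqref{lem:norm} with $y=a_3^2z$.  As
$a_3$ is a unit, $a_1p+bp^2$ lies, modulo $2$, in the image of
$\sigma-1$ on $T^*\CP^5$.  For $u,v\in T^*\HP^2$, formula
\eqref{eq:key} gives
$(\sigma-1)(u+vz)\equiv v\,(a_1p+a_3p^2)\pmod 2$.  By
\eqref{eq:twistor} there are thus $\lambda_0,\lambda_1\in\Ab$ with
$$a_1p+b\,p^2=(\lambda_0+\lambda_1p)(a_1p+a_3p^2)
\qquad\text{in }\Ab[p]/(p^3).$$
Comparing coefficients, we find $\lambda_0=1$ and
$b=a_3+\lambda_1a_1$.
\end{proof}

\begin{cor}\label{cor:h2}
We have $d_3(h_2)=0$.
\end{cor}
\begin{proof}
Let $\tau=a_1^3/a_3$, so that $\Ab_0=\F_2[\tau,(1+\tau)^{-1}]$, and
write $b=a_3\phi(\tau)$.  Applying $d_3$ to the relation
$\tau h=h_1^3\phi(\tau)$ gives
$(h-h_1^3\phi'(\tau))\,d_3(\tau)=0$ in the domain $\Ab[\zeta]$.  The
first factor is nonzero modulo $a_1$, so $d_3(\tau)=0$.  Now apply
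$d_3$ to $\tau h_2=h_1^3$.
\end{proof}

\section{The homotopy of $\TMF(\Gamma_0(3))$}
\label{sec:homotopy}

In this section we run the spectral sequence, which now takes only
algebra.  Consider a class $\zeta^sf\in E_2^{s,2w}$.  Write
$f=g(a_1,a_3)/\Delta^m$ with $g$ a polynomial and $m\geq0$.  By
homogeneity, for large $N$ we have
\begin{equation}\label{eq:clear}
\zeta^{8N}\Delta(h_1,h_2)^m\cdot\zeta^sf
=g(h_1,h_2)\cdot\zeta^{8N+s-w}.
\end{equation}
The first factor on each side is a $d_3$-cycle, by \eqref{prop:detect}
and \eqref{cor:h2}.  We apply $d_3$, use $d_3(\zeta^2)=\zeta^5a_1$, and
cancel in the domain $\Ab[\zeta]$.  The result is
\begin{equation}\label{eq:d3}
d_3(\zeta^sf)=\tfrac{w-s}{2}\,\zeta^{s+3}a_1f.
\end{equation}
In particular $h-h_2=\zeta^3a_1\lambda_1$ is a boundary, since
$\lambda_1$ has weight $2$.  So $h_2$ is a permanent cycle representing
$\nu$, and \eqref{prop:planes} gives $d_7(\zeta^4)=\zeta^{11}a_3$.

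We read off $E_4$ from \eqref{eq:d3}.  When $w-s\equiv2\pmod4$, all
that remains is $2A_w$ on the zero line.  These classes are permanent
cycles, because $2f$ is the restriction of the transfer $\tr(f)$.  When
$w-s\equiv0\pmod4$, the group $E_4^{s,2w}$ is $A_w$ for $s=0$, is
$\zeta^s\Ab_w$ for $s=1,2$, and is $\zeta^s(\Ab/a_1)_w$ for $s\geq3$.
A $d_5$ would change the parity of $w-s$, so $E_4=E_7$.

Now let $w\equiv s\pmod 4$ and apply $d_7$ to \eqref{eq:clear}.  The
first factors are again cycles, and the one on the left acts
injectively on the lines $s\geq3$ of $E_7$.  Hence
\begin{equation}\label{eq:d7}
d_7(\zeta^sf)=\tfrac{w-s}{4}\,\zeta^{s+7}a_3f.
\end{equation}
Formulas \eqref{eq:d3} and \eqref{eq:d7} contain the differentials of
\cite[\S4]{MR}.  For instance, $d_3(a_1^2)=h_1^3$,
$d_3(a_3^2)=h_1(\zeta a_3)^2$ and $d_7(\Delta)=h_2(\zeta a_3)^4$, while
$a_1a_3$ and $x$ are cycles.

Since $a_3$ is a unit, \eqref{eq:d7} leaves nothing on the lines
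$s\geq7$.  Thus $E_8=E_\infty$ and the spectral sequence converges
strongly.  The groups $E_\infty^{s,2w}$ are as follows.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 & w-s\equiv0\ (8) & w-s\equiv4\ (8) & w-s\equiv2\ (4)\\ \hline
s=0 & A_w & 2A_w+a_1A_{w-1} & 2A_w\\
s=1,2 & \zeta^s\Ab_w & \zeta^sa_1\Ab_{w-1} & 0\\
3\leq s\leq6 & \zeta^s(\Ab/a_1)_w & 0 & 0
\end{array}
\end{equation}
Below, $\bo_*$ and $\bsp_*$ are the coefficient groups of real and
symplectic $K$-theory in degrees $\geq0$, and $\eta f$ stands for the
class $h_1f$ even when $f$ itself does not survive.

\begin{thm}[Mahowald--Rezk]\label{thm:main}
The graded ring $\pi_*\TMF(\Gamma_0(3))$ is isomorphic to the
subquotient \eqref{eq:table} of $A[\zeta]/(2\zeta)$, with $\zeta^sA_w$
in degree $2w-s$.  The elements $\eta$, $\nu$ and $\bar\kappa$ of
$\pi_*S^0$ map to $h_1$, $h_2$ and $h_2x$, where $x$ has degree $17$.
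The class $\Delta^2$ is a unit, so the spectrum is $48$-periodic.
There is an exact sequence
\begin{multline*}
0\ra\F_2[\Delta^{\pm2}]\{\nu,\nu^2,x,\eta x,\bar\kappa,x^2,\nu x^2,
a_1a_3x^2\}\ra\pi_*\TMF(\Gamma_0(3))\\
\ra\bo_*[\tfrac13,\Delta^{\pm1}]\{1,a_1a_3\}\oplus
\bsp_*[\tfrac13,\Delta^{\pm1}]\{2a_3^2,2a_1a_3^3\}
\ra\Delta\,\F_2[\Delta^{\pm2}]\ra0,
\end{multline*}
and we have the relations
\begin{gather*}
a_1^4x=\eta(a_1a_3)^3,\qquad
a_1a_3\,x=\eta\Delta+\eta(a_1a_3)^3,\qquad
(a_1a_3)^2x^2=\eta^2a_3^8,\qquad \nu x=\bar\kappa,\\
x^3=\nu\Delta^2,\qquad x^4=\bar\kappa\Delta^2,\qquad
x^5=\nu x^2\Delta^2,\qquad x^6=\nu^2\Delta^4,\qquad x^7=0.
\end{gather*}
\end{thm}
\begin{proof}
For now let $\bar\kappa$ be a name for $\nu x$; the name is justified
in \eqref{prop:kappa}.

A class on the line $s$ in one of the first two columns of
\eqref{eq:table} lies in a stem congruent to $s$ modulo $8$.  So for
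every $s\geq0$, the stems congruent to $s$ modulo $8$ contain nothing
above the line $s$.  It follows that each class in these two columns
represents a unique homotopy element, and that sums and products of
such elements are computed in $E_\infty$.  To a class $2f$ in the third
column we assign $\tr(f)$.  The formula
$\tr(f)\cdot y=\tr(f\cdot\res y)$ shows that products with these
elements are also computed in $E_\infty$.  We have thus defined a ring
isomorphism $E_\infty\ra\pi_*R$.  The periodicity and the relations are
now immediate, using $\Delta\equiv a_3^4+a_1^3a_3^3\pmod2$.

For the exact sequence, let $K\subset E_4$ be the subring generated by
$h_1$ and the zero line, and let $\Lambda=\Z[\tfrac13,\Delta^{\pm1}]$.
As a polynomial in $a_3$, the element $\Delta$ has degree $4$ and
invertible leading coefficient.  So the even weight part of $A$ is free
over $\Lambda[a_1^2]$ on the elements $e=1$, $a_1a_3$, $a_3^2$,
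$a_1a_3^3$, of weights $0$, $4$, $6$, $10$.  Each contributes to $K$
the $\Lambda[a_1^4]$-module generated by
$$e,\ h_1e,\ h_1^2e,\ 2a_1^2e\qquad\text{or by}\qquad
2e,\ a_1^2e,\ h_1a_1^2e,\ h_1^2a_1^2e,$$
according as its weight is $0$ or $2$ modulo $4$.  These are the
patterns $\bo_*$ and $\bsp_*$, so $K$ is the third term of the
sequence.  Let $K'\subset E_\infty$ be the kernel of $d_7$ on $K$.  By
\eqref{eq:d7}, $K/K'$ is the part of $\F_2[a_3^{\pm1}]$ in weights
$4$ modulo $8$, which is $\Delta\,\F_2[\Delta^{\pm2}]$.

Finally, $K'$ consists of the zero line of $E_\infty$ together with the
multiples of $a_1^s$ on the lines $s=1,2$.  By \eqref{eq:table}, a
basis of $E_\infty/K'$ is therefore given by
$$\zeta^sa_3^j\quad(1\leq s\leq6,\ j\equiv3s\bmod8)
\qquad\text{and}\qquad\zeta^2a_1a_3^j\quad(j\equiv3\bmod4).$$
So $E_\infty/K'$ is free over $\F_2[\Delta^{\pm2}]$ on the eight listed
classes.  They span a complement to $K'$, and the projection
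$E_\infty\ra K'\subset K$ completes the sequence.
\end{proof}

\begin{rem}
The statement corrects four slips in the arXiv version of
\cite[Prop.~4.1]{MR}.  The generator $a_1a_3x^2$ in the $42$-stem is
omitted there; it appears in the account of Davis and Mahowald
\cite{DM}.  The relations printed for $a_1a_3x^2$ and $x^5$ are not
homogeneous, and the one for $a_1a_3x$ lacks the term
$\eta(a_1a_3)^3$.
\end{rem}

\section{The class $\bar\kappa$}
\label{sec:kappa}

In this section we show that $\nu x$ comes from the sphere.  The
argument is modeled on the familiar description of $\bar\kappa$ by the
bracket $\langle\nu,\eta,2,\kappa\rangle$, which goes back to
\cite{MT}.  Everything is localized at $2$.  We write $\pi_n$ for
$\pi_nS^0$, $I$ for the ideal $(2,v_1)\subset BP_*$, and $\Ext(M)$ for
$\Ext_{BP_*BP}(BP_*,M)$.  We use the following classical facts.
\begin{enumerate}
\item We have $\pi_4=\pi_5=0$, $\pi_{14}\approx(\Z/2)^2$ and
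  $\pi_{16}/\eta\pi_{15}\approx\Z/2$ \cite{Tod}.  The group $\pi_{20}$
  is cyclic, generated by $\bar\kappa$ \cite{MT}.
\item The nonzero elements of $\pi_{14}$ have Adams--Novikov filtration
  $2$ \cite[\S4.4]{Rav}.
\item We have $\Ext^{0,*}(BP_*/I)=\F_2[v_2]$.  For odd $j>0$, the group
  $\Ext^{1,2j}(BP_*)\approx\Z/2$ is generated by the mod $2$ Bockstein
  $\alpha_j$ of $v_1^j$, and $\alpha_1$ detects $\eta$
  \cite[\S\S4.3, 5.2]{Rav}.
\end{enumerate}

The series $[2](z)$ is $z-[-1](z)$ times a series with constant term
$1$.  So \eqref{eq:key} shows that in $A$ we have $v_1\equiv a_1$
modulo $2$ and $v_2\equiv a_3$ modulo $(2,a_1)$.  By Landweber's
theorem \cite{Lan}, the functor $M\mapsto A\otimes_{BP_*}M$ is exact on
comodules and takes $BP$-homology to $T$-homology.  It is the cotensor
product with $T_*BP$, so $\sigma$ acts on it naturally.  We obtain maps
$\Ext^{s,t}(M)\ra H^s(G,(A\otimes_{BP_*}M)_t)$ which commute with
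connecting homomorphisms.

\begin{prop}\label{prop:kappa}
The image of $\bar\kappa$ in $\pi_{20}R$ is $\nu x$.
\end{prop}
\begin{proof}
Let $Q=S^0\cup_\eta e^2\cup_2e^3$, with bottom cell $i\colon S^0\ra Q$.
Since $2\pi_{14}=0$, the obstruction to lifting an element of
$\pi_{14}=\pi_{17}S^3$ to $\pi_{17}Q$ is a homomorphism
$\pi_{14}\ra\pi_{16}/\eta\pi_{15}$.  By (1) it has a nonzero kernel.
Choose $y\in\pi_{17}Q$ which is nonzero on the top cell.

Because $\alpha_1$ detects $\eta$, the module $BP_*Q$ has generators
$e_0,e_2$ and the single relation $2e_2=v_1e_0$.  Sending $e_0$ to $2$
and $e_2$ to $v_1$ identifies it with $I$.  This is an isomorphism of
comodules, as both sides are torsion free and rationally generated by
the primitive $e_0$.  By (2) the filtration of $y$ is at most $2$, and
it is odd since $I$ is even.  So $y$ is detected by a nonzero class
$e(y)\in\Ext^{1,18}(I)$.

Consider the following diagram with exact rows.
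$$\xymatrix@C=1.5em{
& \Ext^{0,18}(BP_*/I)\ar[r]\ar[d] & \Ext^{1,18}(I)\ar[r]\ar[d]
& \Ext^{1,18}(BP_*)\ar[d]\\
0=H^0(G,A_9)\ar[r] & (\Ab/a_1)_9\ar[r] & H^1(G,(IA)_9)\ar[r]
& H^1(G,A_9)
}$$
The outer vertical maps send $v_2^3$ to $a_3^3$ and $\alpha_9$ to
$\zeta a_1^9$.  They are injective by (3), and hence so is the middle
one.  Thus the top cell of $Q\cup_ye^{18}$ has no $\sigma$-invariant
lift in $T$-homology.  It therefore has no lift in $R$-homology, which
means that $y$ has nonzero image in $R_{17}Q$.

By \eqref{eq:table} we have $\pi_{14}R=\pi_{15}R=0$, so $R_{17}Q$ is a
quotient of $\pi_{17}R/\eta\pi_{16}R=\F_2\{x\}$.  The image of $y$ is
therefore $i_*x$.  Since $\pi_4=\pi_5=0$, the map $\nu$ extends to
$\tilde\nu\colon\Sigma^3Q\ra S^0$, and the element
$\tilde\nu\circ\Sigma^3y\in\pi_{20}$ maps to
$\tilde\nu_*i_*x=\nu x$.  This is the only nonzero torsion element of
$\pi_{20}R$, so it is also the image of the generator $\bar\kappa$.
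\end{proof}

\begin{thebibliography}{LSWX19}

\bibitem[DFHH14]{DFHH}
C.~L. Douglas, J.~Francis, A.~G. Henriques, and M.~A. Hill (eds.),
\emph{Topological modular forms}, Math. Surveys Monogr., vol. 201,
Amer. Math. Soc., 2014.

\bibitem[DM10]{DM}
D.~M. Davis and M.~Mahowald, \emph{Connective versions of $TMF(3)$},
Int. J. Mod. Math. \textbf{5} (2010), no.~3, 223--252.

\bibitem[HK01]{HK}
P.~Hu and I.~Kriz, \emph{Real-oriented homotopy theory and an analogue
of the Adams--Novikov spectral sequence}, Topology \textbf{40} (2001),
no.~2, 317--399.

\bibitem[HM17]{HM}
M.~A. Hill and L.~Meier, \emph{The $C_2$-spectrum $Tmf_1(3)$ and its
invertible modules}, Algebr. Geom. Topol. \textbf{17} (2017),
1953--2011.

\bibitem[HS14]{HeS}
D.~Heard and V.~Stojanoska, \emph{$K$-theory, reality, and duality},
J. K-Theory \textbf{14} (2014), 526--555.

\bibitem[HS20]{HaS}
J.~Hahn and X.~D. Shi, \emph{Real orientations of Lubin--Tate spectra},
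Invent. Math. \textbf{221} (2020), 731--776.

\bibitem[KM85]{KM}
N.~M. Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves},
Ann. of Math. Stud., vol. 108, Princeton Univ. Press, 1985.

\bibitem[Lan76]{Lan}
P.~S. Landweber, \emph{Homological properties of comodules over
$MU_*(MU)$ and $BP_*(BP)$}, Amer. J. Math. \textbf{98} (1976),
591--610.

\bibitem[Lor16]{Lor}
V.~Lorman, \emph{The Real Johnson--Wilson cohomology of
$\mathbb{CP}^\infty$}, Topology Appl. \textbf{209} (2016), 367--388.

\bibitem[LSWX19]{LSWX}
G.~Li, X.~D. Shi, G.~Wang, and Z.~Xu, \emph{Hurewicz images of Real
bordism theory and Real Johnson--Wilson theories}, Adv. Math.
\textbf{342} (2019), 67--115.

\bibitem[MR09]{MR}
M.~Mahowald and C.~Rezk, \emph{Topological modular forms of level $3$},
Pure Appl. Math. Q. \textbf{5} (2009), no.~2, 853--872;
arXiv:0812.2009.

\bibitem[MT63]{MT}
M.~Mimura and H.~Toda, \emph{The $(n+20)$-th homotopy groups of
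$n$-spheres}, J. Math. Kyoto Univ. \textbf{3} (1963), 37--58.

\bibitem[Rav04]{Rav}
D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of
spheres}, second ed., AMS Chelsea, 2004.

\bibitem[Tod62]{Tod}
H.~Toda, \emph{Composition methods in homotopy groups of spheres},
Ann. of Math. Stud., vol.~49, Princeton Univ. Press, 1962.

\end{thebibliography}

\end{document}
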